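\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\hP}{\mathsf{P}}
\newcommand{\hQ}{\mathsf{Q}}
\newcommand{\nn}{\mathsf{n}}

\numberwithin{equation}{section}

\begin{document}

\title[Cube-free polynomial equations and cokernels of random matrices]{Cube-free polynomial equations for matrices modulo a prime power and the group structure of a random cokernel}
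\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(t)$ be a monic polynomial over $\bZ/p^{k}\bZ$ and $X$ a uniform random $n \times n$ matrix over the same ring, with a prescribed residue modulo $p$. Cheong, Liang, and Strand found the distribution of the abelian group $\cok(P(X))$ when $P(t)$ is irreducible modulo $p$, and work of Cheong and Huang extends this to the square-free case. We find the distribution whenever $P(t)$ is cube-free modulo $p$, for all $p$, $k$, and $n$. In the same range we count the solutions to $P(X) = 0$. We also show that the cube-free residues are exactly those for which the number of solutions always has the growth rate of the square-free case, and that for general $P(t)$ this number involves point counts of elliptic curves. The proof of the main theorem uses Hall--Littlewood polynomials and the unramified principal series of $\GL_{2N}$.
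\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and $k \in \bZ_{\geq 1}$, and let $P(t) \in (\bZ/p^{k}\bZ)[t]$ be monic and non-constant. How many matrices $X \in \M_{n}(\bZ/p^{k}\bZ)$ satisfy $P(X) = 0$? Hodges \cite{Hod} answered this for $k = 1$. Cheong, Liang, and Strand \cite{CLS} answered it for all $k$ when $P(t)$ is square-free modulo $p$, and they viewed the question as the case $G = (\bZ/p^{k}\bZ)^{n}$ of a finer one: how often is $\cok(P(X))$ isomorphic to a given abelian group $G$? Their main theorem gives this probability, with the residue of $X$ modulo $p$ prescribed, when $P(t)$ is irreducible modulo $p$. They conjectured the formula for the square-free case and left repeated factors as an open problem.

Cheong and Huang \cite{CH} then found the distribution of the \emph{$\bZ_{p}[t]$-module} $\cok(P(X))$ for every monic $P(t) \in \bZ_{p}[t]$. In the square-free case the group determines the module, so their theorem settles that case. With a repeated factor it answers neither of the two questions above, because one still has to sum $1/|\Aut|$ over the modules with a given underlying group, now over an order that need not be maximal.

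In this paper, we answer both questions when $P(t)$ is cube-free modulo $p$. (See Theorems \ref{eqn} and \ref{main}.) We then show in what ways such answers fail for other polynomials. (See Theorem \ref{sharp}.)

We use the following notation throughout. Choose a monic lift of $P(t)$ to $\bZ_{p}[t]$ with nonzero discriminant; any choice will do. By Hensel's lemma,
\[P(t) = P_{1}(t) \cdots P_{l}(t), \qquad P_{j}(t) \equiv g_{j}(t)^{e_{j}} \pmod{p},\]
where the $P_{j}(t)$ are monic and the $g_{j}(t) \in \bF_{p}[t]$ are distinct monic irreducible polynomials. Being cube-free means that every $e_{j} \leq 2$. Let
\begin{itemize}
	\item $d_{j} := \deg(g_{j})$ and $q_{j} := p^{d_{j}}$,
	\item $\cO_{j}$ be the unramified extension of $\bZ_{p}$ of degree $d_{j}$, and
	\item $R_{j} := \bZ_{p}[t]/(P_{j}(t))$, which is a local $\cO_{j}$-algebra, free of rank $e_{j}$.
\end{itemize}
If $e_{j} = 2$, then $R_{j} = \cO_{j} + p^{m_{j}}\tilde{R}_{j}$ for a unique $m_{j} \geq 0$, where $\tilde{R}_{j}$ is the maximal order of $R_{j}[1/p]$. We set $\epsilon_{j} := 1, 0, -1$ according as $\tilde{R}_{j}$ is split, ramified, or inert over $\cO_{j}$. When only one factor is under discussion, we drop the index $j$ and write
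\[\tau := q^{-1}, \qquad (\tau)_{a} := \prod_{i=1}^{a}(1 - \tau^{i}), \qquad (x;\tau)_{\infty} := \prod_{i=0}^{\infty}(1 - x\tau^{i}).\]
We begin with the number of solutions.

\begin{thm}\label{eqn} Let $P(t) \in (\bZ/p^{k}\bZ)[t]$ be monic and cube-free modulo $p$. For any $n \in \bZ_{\geq 1}$, we have
\[\#\{X \in \M_{n}(\bZ/p^{k}\bZ) : P(X) = 0\} = p^{kn^{2}}\prod_{i=1}^{n}(1 - p^{-i})\sum_{n_{1}d_{1} + \cdots + n_{l}d_{l} = n}\ \prod_{j=1}^{l}q_{j}^{-kn_{j}^{2}/e_{j}}\,[x^{n_{j}}]Z_{j}(x).\]
Here $Z(x) := 1/(x;\tau)_{\infty}$ for a factor with $e = 1$. For a factor with $e = 2$,
\[Z(x) := \frac{1}{(x^{2};\tau)_{\infty}^{\min(m, \lfloor k/2 \rfloor)}} \times \begin{cases}
1/(x;\tau)_{\infty} & \text{if $k \leq 2m$ is even}, \\[1mm]
\displaystyle\frac{1}{(x^{2};\tau)_{\infty}}\sum_{a \geq 0}\frac{\tau^{a^{2}/2}x^{a}}{(\tau)_{a}} & \text{if $k < 2m$ is odd, or $k = 2m+1$ and $\epsilon = 0$}, \\[4mm]
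\displaystyle\sum_{a, b \geq 0}\frac{\tau^{(k-2m)(a-b)^{2}/2}x^{a+b}}{(\tau)_{a}(\tau)_{b}} & \text{if $k > 2m$ and $\epsilon = 1$}, \\[4mm]
1/(x^{2};\tau^{2})_{\infty} & \text{if $k > 2m$ and $\epsilon = -1$}, \\[1mm]
1/(x^{2};\tau)_{\infty} & \text{if $k > 2m+1$ and $\epsilon = 0$}.
\end{cases}\]
\end{thm}

\begin{rmk} When every $e_{j} = 1$, this is \cite[Theorem 1.1]{CLS}. For $P(t) = t^{2}$, we may use the lift $t(t - p^{k})$, which has $m = k$. Thus, with $\tau = 1/p$, the number of square-zero matrices in $\M_{n}(\bZ/p^{2s}\bZ)$ is
\[p^{sn^{2}}(\tau)_{n}\,[x^{n}]\frac{1}{(x;\tau)_{\infty}(x^{2};\tau)_{\infty}^{s}}.\]
\end{rmk}

Our main theorem needs some notation from \cite{Mac}. For a partition $\lambda$, let $\ell(\lambda)$ be its number of parts, let $\nn(\lambda) := \sum_{i}(i-1)\lambda_{i}$, and let $b(\lambda)$ be the product of $(\tau)_{a}$ over the multiplicities $a$ of its distinct nonzero parts. The $\cO$-module $\bigoplus_{i}\cO/p^{\lambda_{i}}\cO$ is said to have \textbf{type} $\lambda$, and it has $\aut(\lambda) := q^{|\lambda| + 2\nn(\lambda)}b(\lambda)$ automorphisms. Let $\hP_{\lambda}$ and $\hQ_{\lambda} = b(\lambda)\hP_{\lambda}$ be the Hall--Littlewood polynomials with parameter $\tau$. For $y = (y_{1}, \dots, y_{N})$, put
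\[c(z) := \frac{1 - \tau z}{1 - z}, \qquad \kappa(z) := \frac{(\tau^{1/2} - z)(z - \epsilon\tau^{1/2})(1 + \tau^{1/2}z)}{(1 - z^{2})(1 - \epsilon\tau^{1/2}z)}, \qquad C_{r}(y) := \sum_{\ell(\lambda) = r}\hP_{\lambda}(y)\hQ_{\lambda}(y),\]
so that $C_{r} = 0$ unless $0 \leq r \leq N$, and
\begin{equation}\label{F}
F_{r}(y) := \sum_{S \subset \{1, \dots, N\}}C_{r - |S|}\big((y_{j})_{j \notin S}\big)\prod_{i \in S}y_{i}^{2m}\kappa(y_{i})\prod_{\substack{i, j \in S \\ i < j}}c(y_{i}y_{j})\,c(y_{i}^{-1}y_{j}^{-1})\prod_{\substack{i \in S \\ j \notin S}}c(y_{i}y_{j})\,c(y_{j}/y_{i}).
\end{equation}
Let $\nu$ be a partition with $\nu_{1} \leq k$ that has $N$ parts, of which $h$ are equal to $k$. We define
\begin{equation}\label{W}
W_{k}(\nu, r) := \frac{\tau^{\nn(\nu) + |\nu|/2}}{b(\nu)}\oint \frac{F_{r}(y)}{y_{1}^{\nu_{1}} \cdots y_{N}^{\nu_{N}}}\prod_{i < j}\frac{y_{i} - y_{j}}{y_{i} - \tau y_{j}}\prod_{i=1}^{h}\frac{y_{i}}{y_{i} - \tau^{1/2}},
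\end{equation}
where $\oint$ is the mean value over a torus $|y_{1}| = \cdots = |y_{N}| = \rho$ with $\tau^{1/2} < \rho < 1$.

\begin{thm}[Main theorem]\label{main} Let $P(t) \in (\bZ/p^{k}\bZ)[t]$ be monic and cube-free modulo $p$. Fix $n \in \bZ_{\geq 1}$ and $\bar{X} \in \M_{n}(\bF_{p})$. For $1 \leq j \leq l$, let
\begin{itemize}
	\item $r_{j} := d_{j}^{-1}\dim_{\bF_{p}}\cok(g_{j}(\bar{X}))$,
	\item $N_{j} := d_{j}^{-1}\dim_{\bF_{p}}\cok(P_{j}(\bar{X}))$ and $u_{j} := N_{j} - r_{j}$,
	\item $\nu^{j}$ be a partition with $N_{j}$ parts, all at most $k$, of which $h_{j}$ are equal to $k$, and
	\item $G_{j} := \bigoplus_{i}(\bZ/p^{\nu^{j}_{i}}\bZ)^{d_{j}}$.
\end{itemize}
Then, with $\simeq$ meaning isomorphism of abelian groups, we have
\[\underset{X \in \M_{n}(\bZ/p^{k}\bZ)}{\Prob}\left(\begin{array}{c}
\cok(P_{j}(X)) \simeq G_{j} \text{ for } 1 \leq j \leq l \\
\text{and } X \equiv \bar{X} \pmod{p}
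\end{array}\right) = p^{-n^{2}}\prod_{j=1}^{l}\Lambda_{j},\]
where for each factor
\[\Lambda := \begin{cases}
\dfrac{q^{r^{2}}(\tau)_{r}^{2}}{\aut(\nu)(\tau)_{h}} & \text{if } e = 1, \\[4mm]
q^{r^{2} + u^{2}}(\tau)_{u}^{2}(\tau)_{r-u}\,W_{k}(\nu, r) & \text{if } e = 2.
\end{cases}\]
\end{thm}

\begin{rmk} No other groups $G_{j}$ can occur, and $\cok(P(X)) \simeq \prod_{j}\cok(P_{j}(X))$, so Theorem \ref{main} gives the whole distribution of $\cok(P(X))$. The integrand in \eqref{W} is an explicit rational function. Indeed, applying Macdonald's operator \cite[VI, (3.4) and (4.15)]{Mac} to the Cauchy identity gives
\[\sum_{r=0}^{N}C_{r}(y)\prod_{i=0}^{N-r-1}(1 + z\tau^{i}) = \sum_{S \subset \{1, \dots, N\}}z^{|S|}\tau^{\binom{|S|}{2}}\prod_{i \in S,\, j \notin S}c(y_{i}/y_{j})\prod_{i \notin S}\prod_{j=1}^{N}c(y_{i}y_{j}),\]
which determines every $C_{r}$. As an example, take $P(t) = t(t-p)$, $k \geq 3$, $n = 2$, $\bar{X} = 0$, and $\nu = (2,2)$. The sets $S$ of size $0$, $1$, and $2$ in \eqref{F} contribute the three terms of
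\[\Lambda = (1 - \tau)(1 - \tau^{2}) - \tau(1 - \tau^{2}) + \tau^{3}.\]
As it should be, this is the proportion of matrices in $\M_{2}(\bF_{p})$ with neither $0$ nor $1$ as an eigenvalue.
\end{rmk}

One would like such formulas for every monic $P(t)$. The next theorem shows that their growth rate does not persist for cubes, and that in general there is no formula that is rational in $p$.

\begin{thm}\label{sharp} \
\begin{enumerate}
	\item A monic polynomial in $\bF_{p}[t]$ of degree $d \geq 1$ is cube-free if and only if, for every $k$ and every monic lift $P(t) \in (\bZ/p^{k}\bZ)[t]$ of it,
	\[\limsup_{n \to \infty}\frac{1}{n^{2}}\log_{p}\#\{X \in \M_{n}(\bZ/p^{k}\bZ) : P(X) = 0\} = k\Big(1 - \frac{1}{d}\Big).\]
	\item For every odd prime $p$, we have
	\[\#\{X \in \M_{2}(\bZ/p^{5}\bZ) : X^{5} = p^{4}X\} = p^{16} + p^{13}(p^{2} - 1)\,\#\{(x,y) \in \bF_{p}^{2} : y^{2} = 5x^{4} + 4\}.\]
	There is no $M$ such that this agrees with a rational function of $p$ for all large primes $p \equiv 1 \pmod{M}$.
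\end{enumerate}
\end{thm}

\begin{rmk} For a factor of multiplicity four, the count is already not determined by the distances between the roots. (See Remark \ref{four}.) For multiplicity three we prove only part (1), and we do not know whether an exact formula of a different shape exists.
\end{rmk}

\subsection{Relation to earlier work} For $P(t) = t$ and $h = 0$, Theorem \ref{main} is due to Friedman and Washington \cite{FW}. Cheong and Kaplan \cite{CK} proved the square-free case with all $d_{j} \leq 2$ and $h_{j} = 0$. The case $l = e_{1} = 1$ is the main theorem of \cite{CLS}. The case where every $e_{j} = 1$ is \cite[Conjecture 1.5]{CLS}. It follows from the theorem of Cheong and Huang (Lemma \ref{CH}) by a short summation, and we do not claim it as new. Our contribution is the case $e_{j} = 2$. Quadratic orders also appear in the work of Huang and Jiang \cite{HJ}, who count modules over the curves $y^{2} = x^{n}$ by length, and of Shen and Van Peski \cite{SV}, who study eigenvalues of random $p$-adic matrices in quadratic extensions.

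Our method comes from the theory of spherical functions on $p$-adic symmetric spaces, surveyed in \cite{Hir}. In odd residue characteristic, Offen \cite{Off} computed these functions on $\GL_{2N}/(\GL_{N} \times \GL_{N})$ and on $\GL_{2N}(K)/\GL_{N}(E)$ for $E/K$ unramified quadratic. For odd $p$ and $\epsilon = \pm 1$, the sum over $r$ of the integrals we evaluate is in substance a value of his functions. We need each $r$ separately, as well as $\epsilon = 0$ and $p = 2$, so we give a full proof. The use of corner minors and of a rank one functional equation is taken from that theory. The passage from an invariant functional to a Jacquet module follows Kato and Takano \cite{KT} and Lagier \cite{Lag}.

\subsection{Random $p$-adic matrices and an analogue of the Cohen--Lenstra distribution} Fix $\delta > 0$. Let $X_{n} \in \M_{n}(\bZ_{p})$ have independent entries, each lying in any given class modulo $p$ with probability at most $1 - \delta$.

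\begin{cor}\label{limit} Let $P(t) \in \bZ_{p}[t]$ be monic with nonzero discriminant, and suppose that its image in $\bF_{p}[t]$ is the square of an irreducible polynomial of degree $d$. For any partition $\nu$ and any $k > \nu_{1}$, we have
\[\lim_{n \to \infty}\Prob\Big(\cok(P(X_{n})) \simeq \bigoplus_{i}(\bZ/p^{\nu_{i}}\bZ)^{d}\Big) = (\tau;\tau)_{\infty}\sum_{r=0}^{\ell(\nu)}W_{k}(\nu, r).\]
\end{cor}

\begin{proof} By Cheong and Yu \cite{CY}, the limiting probability of a finite $\bZ_{p}[t]/(P(t))$-module $G$ is $(\tau;\tau)_{\infty}/|\Aut(G)|$ if $G$ is the cokernel of a square matrix over this ring, and $0$ otherwise. A finite group has only finitely many module structures, and \eqref{sumw} below evaluates the sum over them.
\end{proof}

\section{Proofs of Theorems \ref{eqn} and \ref{sharp}}

In this section and the next, $\cO$ is an unramified extension of $\bZ_{p}$ with residue field $\bF_{q}$, fraction field $K$, and valuation $v$. For monic $f \in \cO[t]$ and $i \geq 0$, let $\mu_{n}(f, i)$ be the sum of $1/|\Aut(M)|$ over the isomorphism classes of $\cO[t]/(f)$-modules $M$ that are free of rank $n$ over $\cO/p^{i}\cO$, with the convention $\mu_{n}(f, 0) := 1/(\tau)_{n}$. The orbit-stabilizer theorem gives
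\[\underset{X \in \M_{n}(\cO)}{\Prob}\big(f(X) \equiv 0 \bmod p^{i}\big) = (\tau)_{n}\,\mu_{n}(f, i).\]
For any monic $P(t)$, write $R_{j} \simeq \cO_{j}[t]/(P_{j}^{*})$ with $P_{j}^{*}$ monic of degree $e_{j}$. An $\cO_{j}/p^{k}\cO_{j}$-module is free if and only if it is free over $\bZ/p^{k}\bZ$. Hence the Chinese Remainder Theorem gives, as in \cite[Section 2]{CLS},
\begin{equation}\label{crt}
\underset{X \in \M_{n}(\bZ/p^{k}\bZ)}{\Prob}(P(X) = 0) = \prod_{i=1}^{n}(1 - p^{-i})\sum_{n_{1}d_{1} + \cdots + n_{l}d_{l} = n}\ \prod_{j=1}^{l}\mu_{n_{j}}(P_{j}^{*}, k).
\end{equation}

For a factor with $e = 2$, write $\tilde{R} \simeq \cO[t]/(f_{0})$, where $f_{0}$ is monic quadratic, and Eisenstein if $\epsilon = 0$. Put
\[f_{m}(t) := p^{2m}f_{0}(t/p^{m}), \qquad f_{\infty}(t) := t^{2}.\]
Then $R \simeq \cO[t]/(f_{m})$. Let $m_{0} := 0$ if $\epsilon = 0$, and $m_{0} := 1$ otherwise. We have $f_{m} \equiv t^{2} \pmod{p}$ exactly when $m \geq m_{0}$. This inequality holds for $R$, which is local with residue field $\bF_{q}$.

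We also use the following count \cite[V, (2.9)]{Mac}. For a partition $\alpha = (\alpha_{1}, \dots, \alpha_{n})$, the number of lattices $L' \supset \cO^{n}$ with $L'/\cO^{n}$ of type $\alpha$ is
\begin{equation}\label{lat}
q^{\sum_{a < b}(\alpha_{a} - \alpha_{b})}\frac{(\tau)_{n}}{(\tau)_{n - \ell(\alpha)}\,b(\alpha)}.
\end{equation}

\subsection{Proof of Theorem \ref{eqn}} For monic quadratic $f$, put $Z(f, i; x) := \sum_{n \geq 0}q^{in^{2}/2}\mu_{n}(f, i)x^{n}$.

\begin{lem}\label{scale} For any $f = t^{2} + a_{1}t + a_{0} \in \cO[t]$ and any $s, i \geq 0$, we have
\[Z\big(p^{2s}f(t/p^{s}),\, 2s + i;\, x\big) = \frac{Z(f, i; x)}{(x^{2};\tau)_{\infty}^{s}}.\]
\end{lem}

\begin{proof} Let $L = \cO^{n}$ and substitute $X = p^{s}Y$. The probability that $p^{2s}f(X/p^{s}) \equiv 0 \pmod{p^{2s+i}}$ is $\tau^{sn^{2}}$ times the Haar measure of the set of $Y \in \M_{n}(K)$ with $p^{s}YL \subset L$ and $f(Y)L \subset p^{i}L$. For such $Y$, the lattice $L' := L + YL$ is stable under $Y$, and $L'/L$ has a type $\alpha$ with $\alpha_{1} \leq s$.

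Fix $L'$ and put $\ell := \ell(\alpha)$. We use a basis $(v_{a})$ of $L'$ such that $(p^{\alpha_{a}}v_{a})$ is a basis of $L$, noting that conjugation preserves the Haar measure. The matrices $Y$ that give this $L'$ are those $Y \in \M_{n}(\cO)$ for which
\begin{enumerate}
	\item the top right $\ell \times (n - \ell)$ block of $Y$ has rank $\ell$ modulo $p$,
	\item $f(Y) \equiv 0 \pmod{p^{i}}$, and
	\item $f(Y)_{ab} \equiv 0 \pmod{p^{i + \alpha_{a} - \alpha_{b}}}$ for all $a < b$ with $a \leq \ell$.
\end{enumerate}
Fix the first $\ell$ rows of $Y$ and the class of $Y$ modulo $p^{i}$, subject to (1) and (2). The first $\ell$ rows of $f(Y)$ are an affine function of the other rows of $Y$, and its linear part is surjective by (1). They are therefore uniformly distributed among the $\ell \times n$ matrices divisible by $p^{i}$. Thus (3) has conditional probability $\tau^{\sum_{a < b}(\alpha_{a} - \alpha_{b})}$, which cancels the power of $q$ in \eqref{lat}.

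Condition (1) requires $2\ell \leq n$ and has probability $(\tau)_{n - \ell}/(\tau)_{n - 2\ell}$. Given first $\ell$ rows satisfying (1), we conjugate by a matrix in $\GL_{n}(\cO)$ so that they become $(0, I_{\ell}, 0)$. Multiplying out shows that (2) then holds if and only if
\[Y \equiv \begin{bmatrix} 0 & I_{\ell} & 0 \\ -a_{0}I_{\ell} & -a_{1}I_{\ell} & 0 \\ -Y'B & B & Y' \end{bmatrix} \quad \text{and} \quad f(Y') \equiv 0 \pmod{p^{i}}\]
for some $B$ and $Y'$. This has probability $\tau^{2i\ell(n - \ell)}(\tau)_{n - 2\ell}\,\mu_{n - 2\ell}(f, i)$. Altogether,
\[\mu_{n}\big(p^{2s}f(t/p^{s}), 2s + i\big) = \tau^{sn^{2}}\sum_{\alpha_{1} \leq s,\ 2\ell(\alpha) \leq n}\frac{\tau^{2i\ell(\alpha)(n - \ell(\alpha))}}{b(\alpha)}\,\mu_{n - 2\ell(\alpha)}(f, i).\]
The lemma follows, since $4\ell(n - \ell) = n^{2} - (n - 2\ell)^{2}$ and Euler's identity $\sum_{a}x^{a}/(\tau)_{a} = 1/(x;\tau)_{\infty}$ gives $\sum_{\alpha_{1} \leq s}x^{2\ell(\alpha)}/b(\alpha) = (x^{2};\tau)_{\infty}^{-s}$.
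\end{proof}

\begin{proof}[Proof of Theorem \ref{eqn}] We use \eqref{crt}. A factor with $e = 1$ has $\mu_{n} = q^{-kn^{2}}/(\tau)_{n}$, as required. For $e = 2$, we apply Lemma \ref{scale} with $s = \min(m, \lfloor k/2 \rfloor)$, $i = k - 2s$, and $f = f_{m-s}$. It remains to compute $Z(f, i; x)$ in the five cases of the theorem, which we take in order.
\begin{itemize}
	\item If $i = 0$, then $\mu_{n} = 1/(\tau)_{n}$.
	\item If $i = 1$ and $f \equiv t^{2} \pmod{p}$, then the modules are $(\bF_{q}[t]/(t^{2}))^{u} \oplus \bF_{q}^{a}$ with $n = 2u + a$. They have $q^{(u+a)^{2} + u^{2}}(\tau)_{u}(\tau)_{a} = q^{(n^{2} + a^{2})/2}(\tau)_{u}(\tau)_{a}$ automorphisms.
	\item If $f = f_{0}$, $\epsilon = 1$, and $i \geq 1$, then the modules are pairs of free $\cO/p^{i}\cO$-modules of ranks $a + b = n$. They have $q^{i(a^{2} + b^{2})}(\tau)_{a}(\tau)_{b}$ automorphisms.
	\item If $f = f_{0}$, and either $\epsilon = -1$ and $i \geq 1$, or $\epsilon = 0$ and $i \geq 2$, then $\tilde{R}$ is a discrete valuation ring. By the structure theorem, the modules are $(\tilde{R}/p^{i}\tilde{R})^{u}$ with $n = 2u$. They have $q^{in^{2}/2}(\tau^{2})_{u}$ or $q^{in^{2}/2}(\tau)_{u}$ automorphisms, respectively.
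\end{itemize}
Euler's identity now gives the stated series.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of (1)] For any monic $P(t)$ of degree $d$, the free module of rank $a$ over $(\bZ/p^{k}\bZ)[t]/(P(t))$ has at most $p^{kda^{2}}$ automorphisms. Hence the upper limit is at least $k(1 - 1/d)$. In the cube-free case, the coefficients of each $Z_{j}(x)$ grow at most polynomially. The Cauchy--Schwarz inequality gives $\sum_{j}d_{j}n_{j}^{2}/e_{j} \geq n^{2}/d$, so Theorem \ref{eqn} yields equality.

Now suppose that the given residue has an irreducible factor of multiplicity $e \geq 3$, and let $g \in \bZ_{p}[t]$ be a monic lift of that factor. Put
\[k := 27e - 10, \qquad f(t) := t^{e} + p^{27e - 28}t, \qquad P(t) := f(g(t))P_{0}(t),\]
where $P_{0}$ is a monic lift of the product of the other factors. Let $\cO$ have degree $\deg(g)$. The $\cO$-algebra map $\cO[t]/(f) \to \bZ_{p}[t]/(f(g(t)))$ sending $t$ to $g(t)$ is surjective, as the target has maximal ideal $(p, g)$. It is an isomorphism by comparing ranks.

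We bound $\mu_{4u}(f, k)$ from below. Write $X = p^{27}Y$, so that $f(X) = p^{k+9}U$ with $U := Y + pY^{e}$. By \eqref{lat}, there are at least $q^{90u^{2}}$ lattices $L' \supset L = \cO^{4u}$ with $L'/L$ of type $(27^{u}, 18^{u}, 9^{u}, 0^{u})$. For each, choose a basis as in Lemma \ref{scale}, and consider those $Y \in \M_{4u}(\cO)$ for which the $u \times u$ blocks of $U$ satisfy
\[U_{12}, U_{23}, U_{34} \in \GL_{u}(\cO), \qquad U_{13} \equiv U_{24} \equiv 0 \pmod{p^{9}}, \qquad U_{14} \equiv 0 \pmod{p^{18}}.\]
The map $Y \mapsto U$ is an isometry of $\M_{4u}(\cO)$ onto itself, so this set has measure $\tau^{36u^{2}}(\tau)_{u}^{3}$. For $Y$ in it, both $X$ and $p^{9}U$ preserve $L$, so $f(X)L \subset p^{k}L$. Since $Y \equiv U \pmod{p}$, Nakayama's lemma shows that $L'$ is the smallest $Y$-stable lattice containing $L$. The sets for different $L'$ are thus disjoint, and
\[\mu_{4u}(f, k) \geq \tau^{(27 \cdot 16 + 36 - 90)u^{2}}(\tau)_{u}^{3} = \tau^{378u^{2}}(\tau)_{u}^{3}.\]
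Take $u = ea$ and $n = 4da$, and in \eqref{crt} use the free module of rank $4a$ for $P_{0}$. Since $378e^{2} \leq 16ke - 6$ for $e \geq 3$, the probability that $P(X) = 0$ is at least a positive constant times $q^{6a^{2}}p^{-kn^{2}/d}$. The upper limit therefore exceeds $k(1 - 1/d)$.
\end{proof}

\begin{proof}[Proof of (2)] Let $f \in \bZ_{p}[t]$ be monic of degree $d \geq 2$, and put $P(t) := p^{d}f(t/p)$. Write $c_{1}(x,z)t + c_{0}(x,z)$ for the remainder of $f$ modulo $t^{2} - xt + z$. We claim that
\begin{equation}\label{two}
\#\{X \in \M_{2}(\bZ/p^{d}\bZ) : P(X) = 0\} = p^{4d-4} + p^{4d-7}(p^{2} - 1)\,\#\{(x,z) \in \bF_{p}^{2} : c_{1}(x,z) = 0\}.
\end{equation}
Every solution is nilpotent modulo $p$, and all $p^{4d-4}$ multiples of $p$ are solutions. Let $X \in \M_{2}(\bZ_{p})$ be a Haar-random lift of one of the $p^{2} - 1$ nonzero nilpotent residues. Its trace and determinant are independent and uniform in $p\bZ_{p}$. If $v(\det X) = 1$, then the eigenvalues of $P(X)$ have valuation $d/2$, so $X$ is not a solution. Otherwise the characteristic polynomial is $t^{2} - pxt + p^{2}z$ with $x, z \in \bZ_{p}$, and $P(X) = p^{d-1}c_{1}X + p^{d}c_{0}I_{2}$. This proves \eqref{two}.

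For $f = t^{5} - t$, we have $c_{1} = x^{4} - 3x^{2}z + z^{2} - 1$, and the substitution $y = 2z - 3x^{2}$ gives the stated formula. For the last assertion, we may assume $20 \mid M$. The curve $y^{2} = 5x^{4} + 4$ is elliptic with origin $(0,2)$, and $x \mapsto \sqrt{-1}\,x$ gives it complex multiplication by $\bZ[\sqrt{-1}]$. For $p \equiv 1 \pmod{20}$, it therefore has $p - 1 - 2a_{p}$ affine points, where $a_{p} \in \bZ$ and $p - a_{p}^{2}$ is a square. If $a_{p}$ were a rational function of $p$, it would be constant, being an integer of size at most $\sqrt{p}$. Then only $O(\sqrt{B})$ primes up to $B$ would be congruent to $1$ modulo $M$, contrary to Dirichlet's theorem.
\end{proof}

\begin{rmk}\label{four} For $p \geq 7$, both $f = (t^{2} - 1)(t^{2} - 4)$ and $f = t(t-1)(t-2)(t+3)$ give polynomials $P(t)$ with four roots in $\bZ_{p}$ at mutual distance $1/p$. Here $c_{1} = x^{3} - 2xz - 5x$ and $c_{1} = x^{3} - 2xz - 7x + 6$, which have $2p - 1$ and $p - 1$ zeros. So the two counts \eqref{two} differ.
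\end{rmk}

\section{Proof of Theorem \ref{main}}

\subsection{Strategy for the proof} Call a finite module over a local ring \textbf{admissible} if it is the cokernel of a square matrix over that ring. For $m_{0} \leq m \leq \infty$, let $w_{m}(\nu, r)$ be the sum of $1/|\Aut(G)|$ over the isomorphism classes of admissible $\cO[t]/(f_{m})$-modules $G$ that have type $\nu$ over $\cO$ and whose minimal number of generators is $r$. The theorem of Cheong and Huang reduces our task to computing these numbers, which we collect in the symmetric power series
\[\Phi_{m,r}(y_{1}, \dots, y_{N}) := \sum_{\nu}w_{m}(\nu, r)\,q^{\nn(\nu) + |\nu|/2}\,\hQ_{\nu}(y_{1}, \dots, y_{N}).\]
We do not classify the modules. Instead, we write $\Phi_{m,r}$ as an integral over $\GL_{2N}(\cO)$ and show that, as a function of $m$, it is a sum of $2^{N}$ geometric progressions. The constant progression is given by the easy case $m = \infty$, and a functional equation determines the others.

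\subsection{Useful lemmas} We use the following standard identities \cite[III, \S\S 1--4]{Mac}. In them, $\lambda$ and $\mu$ have at most $N$ parts, $y^{\lambda} := \prod_{i}y_{i}^{\lambda_{i}}$, and $H(y) := \prod_{i<j}c(y_{j}/y_{i})^{-1}$:
\begin{gather}
C(y) := \sum_{r}C_{r}(y) = \prod_{i,j=1}^{N}c(y_{i}y_{j}), \qquad \sum_{\lambda}\tau^{\nn(\lambda)}\hP_{\lambda}(y) = \prod_{i=1}^{N}\frac{1}{1 - y_{i}}, \label{hl1} \\
\sum_{\sigma \in S_{N}}\sigma\big(y^{\lambda}/H(y)\big) = \frac{(\tau)_{N - \ell(\lambda)}}{(1 - \tau)^{N}}\,\hQ_{\lambda}(y), \qquad \hQ_{\lambda}(1, \tau, \dots, \tau^{N-1}) = \frac{\tau^{\nn(\lambda)}(\tau)_{N}}{(\tau)_{N - \ell(\lambda)}}, \label{hl2} \\
\oint \hP_{\lambda}(y)\,y^{-\mu}H(y) = \delta_{\lambda\mu}. \label{hl3}
\end{gather}
The last one is $\langle \hP_{\lambda}, \hQ_{\mu} \rangle = \delta_{\lambda\mu}$, with $\hQ_{\mu}$ written in terms of raising operators.

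The next lemma is \cite[Theorem 1.7]{CH}. There, admissibility appears in the equivalent form $|\mathrm{Hom}(G, \bF_{q_{j}})| = |\mathrm{Ext}^{1}(G, \bF_{q_{j}})|$.

\begin{lem}[Cheong--Huang]\label{CH} Let $G_{j}$ be a finite $R_{j}$-module for $1 \leq j \leq l$. Let $\bar{X} \in \M_{n}(\bF_{p})$ satisfy $\cok(P_{j}(\bar{X})) \simeq G_{j}/pG_{j}$ as $R_{j}$-modules for all $j$, and put $s_{j} := \dim_{\bF_{q_{j}}}g_{j}^{e_{j} - 1}(G_{j}/pG_{j})$. For Haar-random $X \in \M_{n}(\bZ_{p})$ conditioned on $X \equiv \bar{X} \pmod{p}$, the probability that $\cok(P_{j}(X)) \simeq G_{j}$ as $R_{j}$-modules for all $j$ is
\[\prod_{j=1}^{l}\frac{|\Aut_{R_{j}}(G_{j}/pG_{j})|}{|\Aut_{R_{j}}(G_{j})|}\prod_{i=1}^{s_{j}}(1 - q_{j}^{-i})\]
if every $G_{j}$ is admissible, and $0$ otherwise.
\end{lem}

\begin{lem}\label{infty} We have $\Phi_{\infty,r} = C_{r}$.
\end{lem}

\begin{proof} Let $R = \cO[t]/(t^{2})$, and let $G$ be a finite $R$-module. Then $\mathrm{Tor}_{i}^{R}(G, R/tR) = \ker(t)/tG$ for all $i \geq 1$. If $G$ is admissible, then its square presentation matrix is injective, so $\mathrm{Tor}_{2} = 0$ and $\ker(t) = tG$. Conversely, suppose $\ker(t) = tG$, and let $L$ be the kernel of a surjection $R^{a} \to G$. Then $L/tL$ embeds in $\cO^{a}$, so $L$ is generated by $a$ elements and $G$ is admissible.

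An admissible structure on an $\cO$-module $G$ of type $\nu$ is thus a submodule $G'$ with an isomorphism $G/G' \simeq G'$. If $G'$ has type $\lambda$, then $r = \ell(\lambda)$ and $|\nu| = 2|\lambda|$. Hence
\[w_{\infty}(\nu, r) = \sum_{\ell(\lambda) = r}g^{\nu}_{\lambda\lambda}\frac{\aut(\lambda)}{\aut(\nu)},\]
where $g^{\nu}_{\lambda\lambda}$ counts the submodules of type and cotype $\lambda$. The lemma follows from $\hP_{\lambda}^{2} = \sum_{\nu}q^{2\nn(\lambda) - \nn(\nu)}g^{\nu}_{\lambda\lambda}\hP_{\nu}$ \cite[III, \S 3]{Mac}.
\end{proof}

We write $2N \times 2N$ matrices in $N \times N$ blocks. If $f_{m} = t^{2} + a_{1}t + a_{0}$ and $R = \cO[t]/(f_{m})$, then $t$ acts on $R^{N} = \cO^{N} \oplus t\cO^{N}$ by
\[T_{m} := \begin{bmatrix} 0 & -a_{0}I_{N} \\ I_{N} & -a_{1}I_{N} \end{bmatrix}.\]
For $g \in \GL_{2N}(K)$, let $\beta_{m}(g)$ be the bottom left block of $gT_{m}g^{-1}$. For $g \in \GL_{2N}(\cO)$, let $r(g)$ be the corank modulo $p$ of the block $g_{22}$.

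\begin{lem}\label{grass} Let $m_{0} \leq m \leq \infty$ and $\ell(\nu) \leq N$. Then
\[\underset{g \in \GL_{2N}(\cO)}{\Prob}\big(\cok(\beta_{m}(g)) \text{ has type } \nu \text{ and } r(g) = r\big) = \frac{(\tau)_{N}^{3}}{(\tau)_{2N}(\tau)_{N - \ell(\nu)}}\,w_{m}(\nu, r).\]
\end{lem}

\begin{proof} View the first $N$ columns of $g^{-1}$ as a matrix $Z \in \M_{N}(R)$, and let $V$ be their $\cO$-span. Then $\beta_{m}(g)$ is the matrix of $t \colon V \to R^{N}/V$, so $\cok(\beta_{m}(g)) \simeq R^{N}/(V + tV) = \cok_{R}(Z)$. (This is a form of Lee's linearization \cite{Lee}.) Reducing modulo $(p,t)$ shows that this module needs exactly $r(g)$ generators. The matrix $Z$ is Haar-random conditioned on being \emph{primitive}, meaning that its columns are $\bF_{q}$-independent modulo $p$. This condition has probability $(\tau)_{2N}/(\tau)_{N}$.

Let $G$ be admissible with invariants $\nu$ and $r$. Then $G/pG \simeq (\bF_{q}[t]/(t^{2}))^{u} \oplus \bF_{q}^{r-u}$ with $r + u = \ell(\nu)$. Counting surjections shows that there are $|G|^{N}(\tau)_{N}/((\tau)_{N-r}|\Aut(G)|)$ submodules $L \subset R^{N}$ with quotient $G$. Each is free, because $G$ has projective dimension at most $1$; say $L = Z_{0}R^{N}$. The matrices with image $L$ are the $Z_{0}U$ with $U \in \GL_{N}(R)$, and they have measure $|G|^{-N}(\tau)_{N}$.

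To see how many of them are primitive, we may change bases so that $Z_{0} \equiv \diag(0_{u}, tI_{r-u}, I_{N-r}) \pmod{p}$. Modulo $p$, the columns of $U$ span $\{x + tBx : x \in \bF_{q}^{N}\}$, where $B$ is uniform in $\M_{N}(\bF_{q})$. This space meets the kernel of $Z_{0}$ trivially if and only if the bottom left $(N - r) \times u$ block of $B$ is injective, which has probability $(\tau)_{N-r}/(\tau)_{N-r-u}$. Multiplying these factors and summing over $G$ gives the result.
\end{proof}

For $B \in \M_{N}(K)$, let $\Delta_{i}$ be its bottom left $i \times i$ minor, with $\Delta_{0} := 1$. Put
\[\eta(B) := \prod_{i=1}^{N}\big(q^{N - i + 1/2}y_{i}\big)^{v(\Delta_{i}/\Delta_{i-1})},\]
and $\eta(B) := 0$ if some $\Delta_{i} = 0$. The function $\eta$ is continuous when $y$ lies in
\[\Omega := \{y \in \mathbb{C}^{N} : 0 < |q^{N - 1/2}y_{1}| < |q^{N - 3/2}y_{2}| < \cdots < |q^{1/2}y_{N}| < 1\}.\]
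Let $\cI(y)$ be the space of locally constant functions $\phi$ on $\GL_{2N}(K)$ such that
\[\phi(bg) = \prod_{i=1}^{N}\big(\tau^{N - i + 1/2}y_{i}\big)^{v(b_{i}) - v(b_{2N+1-i})}\phi(g)\]
for all upper triangular $b$ with diagonal $(b_{i})$. Under right translation, this is the normalized unramified principal series with parameters $y_{1}, \dots, y_{N}, y_{N}^{-1}, \dots, y_{1}^{-1}$. Let $\phi_{r} \in \cI(y)$ be the element that restricts to the indicator function of $\{r(g) = r\}$ on $\GL_{2N}(\cO)$. For $y \in \Omega$, define
\[\cL_{m}(\phi) := \int_{\GL_{2N}(\cO)}\phi(g)\,\eta(\beta_{m}(g))\,dg.\]

\begin{lem}\label{zeta} For $m_{0} \leq m \leq \infty$ and $y \in \Omega$, we have
\[\cL_{m}(\phi_{r}) = \frac{(1 - \tau)^{N}(\tau)_{N}}{(\tau)_{2N}}\,\Phi_{m,r}(y)\prod_{i<j}c(y_{i}/y_{j}).\]
Moreover, $\Phi_{m,r}$ is a rational function.
\end{lem}

\begin{proof} The Gindikin--Karpelevich formula \cite[Theorem 3.1]{Cas} gives
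\[\gamma := \int_{\GL_{N}(\cO)}\eta(g)\,dg = \frac{(1 - \tau)^{N}}{(\tau)_{N}}\prod_{i<j}c(y_{i}/y_{j}).\]
On the left, $\eta$ transforms as a vector in the principal series of $\GL_{N}(K)$ with parameters $q^{N/2}y_{i}$. Its two-sided average over $\GL_{N}(\cO)$ is therefore $\gamma$ times the zonal spherical function. By Macdonald's formula \cite[V, \S 3]{Mac} and \eqref{hl2}, the value of this average at a matrix with cokernel of type $\nu$ is
\[\gamma\,q^{|\nu|/2}\frac{\hP_{\nu}(y)}{\hP_{\nu}(1, \tau, \dots, \tau^{N-1})} = \gamma\,q^{\nn(\nu) + |\nu|/2}\frac{(\tau)_{N - \ell(\nu)}}{(\tau)_{N}}\hQ_{\nu}(y).\]
For $g_{1}, g_{2} \in \GL_{N}(\cO)$, replacing $g$ by $\diag(g_{1}, g_{2})g$ preserves $r(g)$ and replaces $\beta_{m}(g)$ by $g_{2}\beta_{m}(g)g_{1}^{-1}$. So we may replace $\eta$ by its average in $\cL_{m}(\phi_{r})$, and Lemma \ref{grass} gives the formula. Finally, the integral of $\prod_{i}z_{i}^{v(D_{i})}$ over a compact open set, for polynomials $D_{i}$ over a $p$-adic field, is a rational function of the $z_{i}$ \cite{Loe}. This applies to $\cL_{m}(\phi_{r})$.
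\end{proof}

The last lemma is the case $N = 1$ of the functional equation. Put
\[\zeta(z) := \frac{1 + \tau^{1/2}z}{1 - \epsilon\tau^{1/2}z}, \qquad \text{so that} \qquad \kappa(z) = c(z^{-2})\frac{\zeta(z)}{\zeta(z^{-1})}.\]

\begin{lem}\label{rankone} Let $m < \infty$, and let $\Theta \in \M_{2}(K)$ have characteristic polynomial $f_{m}$. For $|z| = 1$, the integral
\[\omega(\Theta; z) := \int_{\GL_{2}(\cO)}(q^{1/2}z)^{v((g\Theta g^{-1})_{21})}\,dg\]
converges absolutely, with a bound independent of $\Theta$, and $z^{-m}\omega(\Theta; z)/\zeta(z)$ is invariant under $z \mapsto z^{-1}$.
\end{lem}

\begin{proof} Let $j$ be the least integer such that $p^{j-m}\Theta$ is integral. Since $\cO[t]/(f_{0})$ is a maximal order, $j \geq 0$ and $p^{j-m}\Theta$ is not scalar modulo $p$. (For $j \geq 1$, it is nonzero and nilpotent modulo $p$.) So it is conjugate under $\GL_{2}(\cO)$ to the companion matrix of $f_{j}$. For that matrix, the bottom left entry after conjugation by $g$ is a unit times the norm of the first column of $g^{-1}$, viewed in $\cO[t]/(f_{j})$. Separating cases by whether the second entry of this column is a unit, we get
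\[\omega(\Theta; z) = (q^{1/2}z)^{m-j}\,\frac{\tau + \xi_{j}}{1 + \tau}, \qquad \text{where} \quad \xi_{j} := \int_{\cO}(q^{1/2}z)^{v(f_{j}(x))}dx.\]
We have $\xi_{j+1} = 1 - \tau + z^{2}\xi_{j}$, and for $\epsilon = -1, 0, 1$, respectively,
\[\xi_{0} = 1, \qquad \xi_{0} = 1 - \tau + \tau^{1/2}z, \qquad \xi_{0} = 1 - 2\tau + \frac{2(1 - \tau)\tau^{1/2}z}{1 - \tau^{1/2}z}.\]
At $z = 1$, the numbers $\xi_{j}$ grow linearly in $j$, which gives the bound. In all three cases, one checks that $\tau + \xi_{0} = c(z^{2}) + \kappa(z)$, and the recursion then gives $\tau + \xi_{j} = c(z^{2}) + z^{2j}\kappa(z)$. Hence
\[\frac{z^{-m}\omega(\Theta; z)}{\zeta(z)} = \frac{q^{(m-j)/2}}{1 + \tau}\left(z^{-j}\frac{c(z^{2})}{\zeta(z)} + z^{j}\frac{c(z^{-2})}{\zeta(z^{-1})}\right). \qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{main}} The main theorem follows from the next lemma.

\begin{lem}\label{final} For $m_{0} \leq m < \infty$ and all $N$ and $r$, the series $\Phi_{m,r}$ is the function $F_{r}$ in \eqref{F}.
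\end{lem}

\begin{proof}[Proof that Lemma \ref{final} implies Theorem \ref{main}] Lift $X$ to a Haar-random matrix over $\bZ_{p}$. Its cokernels are almost surely finite, and the cokernels in the theorem are their reductions modulo $p^{k}$. An $\cO$-module of type $\mu$ reduces to the group attached to $\nu$ if and only if $\mu = \nu + \alpha$ for a partition $\alpha$ with $\ell(\alpha) \leq h$. We sum Lemma \ref{CH} over all such modules, one factor at a time. Note that
\[\nn(\nu + \alpha) = \nn(\nu) + \nn(\alpha), \qquad b(\nu + \alpha) = b(\nu)\,\theta_{\alpha}, \qquad \text{where} \quad \theta_{\alpha} := \frac{(\tau)_{h - \ell(\alpha)}b(\alpha)}{(\tau)_{h}}.\]
If $e = 1$, every finite module is admissible, and \eqref{hl1} and \eqref{hl2} show that the factor is
\[\sum_{\alpha}\frac{q^{r^{2}}(\tau)_{r}^{2}}{\aut(\nu + \alpha)} = \frac{q^{r^{2}}(\tau)_{r}^{2}}{\aut(\nu)}\sum_{\alpha}\tau^{\nn(\alpha)}\hP_{\alpha}(\tau, \dots, \tau^{h}) = \frac{q^{r^{2}}(\tau)_{r}^{2}}{\aut(\nu)(\tau)_{h}}.\]

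Let $e = 2$. The cokernel modulo $p$ is $(\bF_{q}[t]/(t^{2}))^{u} \oplus \bF_{q}^{r-u}$, which has $q^{r^{2} + u^{2}}(\tau)_{u}(\tau)_{r-u}$ automorphisms, and the number $s_{j}$ in Lemma \ref{CH} is $u$. A module of type $\nu + \alpha$ has this reduction if and only if it needs exactly $r$ generators. It remains to show that
\begin{equation}\label{sumw}
\sum_{\ell(\alpha) \leq h}w_{m}(\nu + \alpha, r) = W_{k}(\nu, r).
\end{equation}
Each $C_{r}$ converges in the open unit polydisc, being dominated coefficientwise by $C$. So the terms of \eqref{F} are holomorphic there apart from simple poles along $y_{i} = y_{j}$, and these cancel because $F_{r}$ is symmetric. By Lemma \ref{final} and \eqref{hl3},
\[w_{m}(\nu + \alpha, r) = \frac{\tau^{\nn(\nu) + |\nu|/2}}{b(\nu)} \cdot \frac{\tau^{\nn(\alpha) + |\alpha|/2}}{\theta_{\alpha}}\oint F_{r}(y)\,y^{-\nu}H(y)\,y^{-\alpha}.\]
The function $F_{r}(y)y^{-\nu}H(y)$ is $\prod_{i < j \leq h}c(y_{i}/y_{j})$ times a function that is symmetric in $y_{1}, \dots, y_{h}$. Symmetrizing in these variables, and using \eqref{hl2} for both $\alpha$ and the empty partition, we may replace $y^{-\alpha}$ by $\theta_{\alpha}\hP_{\alpha}(y_{1}^{-1}, \dots, y_{h}^{-1})$. Summing over $\alpha$ in order of size, \eqref{hl1} produces $\prod_{i \leq h}(1 - \tau^{1/2}/y_{i})^{-1}$, with uniform convergence because $\rho > \tau^{1/2}$. This proves \eqref{sumw}.
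\end{proof}

\subsection{Proof of Lemma \ref{final}} For $S \subset \{1, \dots, N\}$, write $y_{S} := \prod_{i \in S}y_{i}$. In Steps 1--3, we take $y \in \Omega$ such that $q, y_{1}, \dots, y_{N}$ are multiplicatively independent. Such points are dense in $\Omega$.

The continuous function $\phi(g)\eta(\beta_{m}(g))$ transforms on the left by the modulus character of the upper triangular group. Its integral over $\GL_{2N}(\cO)$ is therefore unchanged by right translation by $\GL_{2N}(K)$. In particular,
\begin{equation}\label{inv}
\cL_{m}(g\phi) = \cL_{m}(\phi) \quad \text{whenever } g \text{ commutes with } T_{m}.
\end{equation}
Put $D := \diag(I_{N}, pI_{N})$, and define an operator on $\cI(y)$ by $A\phi := q^{N^{2}/2}y_{1} \cdots y_{N} \cdot D\phi$. Since $T_{m+1} = pD^{-1}T_{m}D$, we have $\beta_{m+1}(g) = p\beta_{m}(gD^{-1})$, and so
\begin{equation}\label{shift}
\cL_{m+1}(\phi) = \cL_{m}(A\phi), \qquad \cL_{\infty}(\phi) = \cL_{\infty}(A\phi).
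\end{equation}

\medskip

\textbf{Step 1: large $m$.} Let $\bar{U}$ be the group of matrices $I + \diag(B,B)T_{\infty} = \left[\begin{smallmatrix} I & 0 \\ B & I \end{smallmatrix}\right]$ with $B \in \M_{N}(K)$. The matrix $I + \diag(B,B)T_{m}$ commutes with $T_{m}$ and tends to this element of $\bar{U}$ as $m \to \infty$. Since $\phi$ has an open stabilizer, \eqref{inv} gives $\cL_{m}(g\phi) = \cL_{m}(\phi)$ for each $g \in \bar{U}$ and all large $m$. Identify two sequences if they eventually agree. Then the map $\phi \mapsto (\cL_{m}(\phi))_{m}$ factors through the Jacquet module $\cI(y)_{\bar{U}}$. It is invariant under the group $\{\diag(g,g) : g \in \GL_{N}(K)\}$ by \eqref{inv}, and it turns $A$ into the shift by \eqref{shift}.

By the geometric lemma \cite{BZ}, as a representation of $\GL_{N}(K) \times \GL_{N}(K)$,
\[\cI(y)_{\bar{U}} = \bigoplus_{E}V_{E}, \qquad V_{E} := \delta_{\bar{U}}^{1/2} \otimes (\pi_{E^{c}} \boxtimes \pi_{E}).\]
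Here $E$ runs over the $N$-element subsets of $\{y_{1}^{\pm 1}, \dots, y_{N}^{\pm 1}\}$, we write $\pi_{E}$ for the unramified principal series of $\GL_{N}(K)$ with parameters $E$, and $\delta_{\bar{U}}$ is the modulus character. By our choice of $y$, the $V_{E}$ are irreducible with distinct cuspidal supports, which is why the sum is direct. Each has a single line fixed by $\GL_{N}(\cO) \times \GL_{N}(\cO)$. As $\delta_{\bar{U}}(D) = q^{-N^{2}}$, the operator $A$ acts on $V_{E}$ by $y_{1} \cdots y_{N}\prod_{z \in E}z$.

A nonzero functional on $V_{E}$ that is invariant under all $\diag(g,g)$ can exist only if $\pi_{E^{c}}$ is the contragredient of $\pi_{E}$. This means that $E$ is
\[E_{S} := \{y_{i} : i \in S\} \cup \{y_{j}^{-1} : j \notin S\}\]
for some $S$. Moreover, $V_{E_{S}}$ is the only summand on which $A$ acts by $y_{S}^{2}$. Hence there are functionals $\lambda_{S}$ on $\cI(y)$, each factoring through $V_{E_{S}}$, such that for each $\phi$ and all large $m$,
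\begin{equation}\label{exp}
\cL_{m}(\phi) = \sum_{S}\lambda_{S}(\phi)\,y_{S}^{2m}.
\end{equation}

\medskip

\textbf{Step 2: all $m \geq m_{0}$.} Let $J \subset \GL_{2N}(\cO)$ be the subgroup defined by $g_{12} \equiv 0 \pmod{p}$, and let $J_{0} \subset J$ be defined by the further condition $g_{21} \equiv 0 \pmod{p}$. Every $\phi_{r}$ is fixed by $J$. If $\phi$ is fixed by $J$, then $A\phi$ is fixed by $J_{0}$. For $m \geq m_{0}$, we have $T_{m} \equiv T_{\infty} \pmod{p}$, so $J/J_{0}$ has representatives $I + \diag(B,B)T_{m}$ with $B \in \M_{N}(\cO)$. Let $A_{J}\phi$ be the average of $A\phi$ over $J$. Then \eqref{inv} and \eqref{shift} give
\[\cL_{m+1}(\phi) = \cL_{m}(A_{J}\phi) \qquad (m \geq m_{0}).\]

These representatives lie in the Iwahori subgroup $J_{1} \subset J$ of matrices that are lower triangular modulo $p$. So $A_{J}\phi$ is also the average of $A\phi$ over $J_{1}$. Up to a nonzero scalar, $A_{J}$ is thus a restriction of the Hecke operator of $J_{1}DJ_{1}$, which is invertible in the Iwahori--Hecke algebra \cite{IM}. Hence $A_{J}$ is an automorphism of the finite-dimensional space $\cI(y)^{J}$.

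It follows that, for $\phi = \phi_{r}$ and $m \geq m_{0}$, the difference of the two sides of \eqref{exp} satisfies a linear recurrence whose characteristic roots are nonzero. It vanishes for large $m$, so it vanishes for all $m \geq m_{0}$. By Lemma \ref{zeta}, we obtain
\begin{equation}\label{Gamma}
\Phi_{m,r}(y) = \sum_{S}\Gamma_{S,r}(y)\,y_{S}^{2m} \qquad (m_{0} \leq m < \infty),
\end{equation}
where $\Gamma_{S,r}$ is $\lambda_{S}(\phi_{r})$ times a factor independent of $S$ and $r$. Solving a Vandermonde system shows that the $\Gamma_{S,r}$ are rational functions and are determined by \eqref{Gamma}. Since $\Phi_{m,r}$ is symmetric, a permutation $\sigma$ of the variables takes $\Gamma_{S,r}$ to $\Gamma_{\sigma(S),r}$. Put $\Phi_{m} := \sum_{r}\Phi_{m,r}$ and $\Gamma_{S} := \sum_{r}\Gamma_{S,r}$.

\medskip

\textbf{Step 3: the dependence on $r$.} We claim that
\begin{equation}\label{ratio}
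\Gamma_{S,r} = \Gamma_{S}\,\frac{C_{r - |S|}(y')}{C(y')}, \qquad \text{where} \quad y' := (y_{j})_{j \notin S}.
\end{equation}
By symmetry, we may assume $S = \{1, \dots, s\}$. We use primes for the objects attached to $N - s$ and $y'$, noting that $y' \in \Omega'$. (If $s = N$, then $\cI(y') = \mathbb{C}$ and $\cL'_{\infty}$ is the identity.) Let $\sigma$ be the permutation matrix that exchanges the coordinates $i$ and $2N - s + i$ for $1 \leq i \leq s$. Define $\Psi \colon \cI(y) \to \cI(y')$ by
\[(\Psi\phi)(g') := \phi\big(\diag(I_{s}, g', I_{s})\,\sigma\big).\]
This map has three properties.
\begin{itemize}
	\item For $g \in \bar{U}$, the matrix $\sigma g\sigma^{-1}$ is block upper triangular with diagonal blocks $I_{s}, g', I_{s}$, where $g' \in \bar{U}'$. So $\Psi(g\phi) = g'\Psi\phi$.
	\item We have $\sigma D\sigma^{-1} = \diag(pI_{s}, D', I_{s})$. So $\Psi(A\phi) = y_{S}^{2}A'\Psi\phi$.
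	\item The bottom right $N \times N$ block of $\diag(I_{s}, g', I_{s})\sigma$ is $\diag(g'_{22}, 0_{s})$. So $\Psi\phi_{r} = \phi'_{r-s}$.
\end{itemize}
By the first two, together with \eqref{inv} and \eqref{shift}, the functional $\cL'_{\infty} \circ \Psi$ is $\bar{U}$-invariant and has $A$-eigenvalue $y_{S}^{2}$. It therefore factors through $V_{E_{S}}$. By the third, together with Lemmas \ref{infty} and \ref{zeta}, its value on $\phi_{r}$ is $C_{r-s}(y')$ times a nonzero factor independent of $r$. In particular, it is nonzero on $\sum_{r}\phi_{r}$. The images of all the $\phi_{r}$ in $V_{E_{S}}$ lie on the line fixed by $\GL_{N}(\cO) \times \GL_{N}(\cO)$, and on that line $\lambda_{S}$ is a multiple of $\cL'_{\infty} \circ \Psi$. This proves \eqref{ratio}.

\medskip

\textbf{Step 4: a functional equation.} We study
\[\Xi(y) := \int_{\GL_{2N}(\cO)}\eta(\beta_{m}(g))\,dg = \sum_{r}\cL_{m}(\phi_{r}).\]
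Fix $g$ with $\Delta_{1}, \dots, \Delta_{N-1} \neq 0$, and put $T := gT_{m}g^{-1}$. With $v_{1}, \dots, v_{2N}$ the standard basis, we have
\[\Delta_{i} = \pm\det(v_{1}, \dots, v_{2N-i}, Tv_{1}, \dots, Tv_{i}).\]
Let $V$ be the span of the vectors $v_{i}$ and $Tv_{i}$ with $i < N$. As $\Delta_{N-1} \neq 0$, these vectors are independent, and $v_{N}, v_{N+1}$ form a basis of $K^{2N}/V$. As $f_{m}(T) = 0$, the space $V$ is stable under $T$, with characteristic polynomial $f_{m}^{N-1}$. So the matrix $\Theta$ of $T$ on $K^{2N}/V$ has characteristic polynomial $f_{m}$, and $\Delta_{N}/\Delta_{N-1} = \pm\Theta_{21}$.

Embed $\GL_{2}(\cO)$ in the coordinates $N$ and $N + 1$. Multiplying $g$ on the left by an element of this subgroup fixes $\Delta_{1}, \dots, \Delta_{N-1}$ and conjugates $\Theta$. Averaging over the subgroup gives
\[\Xi(y) = \int_{\GL_{2N}(\cO)}\omega(\Theta; y_{N})\prod_{i<N}\big(q^{N - i + 1/2}y_{i}\big)^{v(\Delta_{i}/\Delta_{i-1})}\,dg.\]
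By Lemma \ref{rankone} and Tonelli's theorem, both integrals converge absolutely, and this identity holds, when
\[|y_{N}| = 1 \quad \text{and} \quad 0 < |q^{N - 1/2}y_{1}| < \cdots < |q^{3/2}y_{N-1}| < 1.\]
The integral $\Xi$ is a power series in $y_{1}/y_{2}, \dots, y_{N-1}/y_{N}, y_{N}$, so it represents the same rational function on this Zariski dense set as on $\Omega$. By Lemma \ref{rankone}, the rational function $y_{N}^{-m}\Xi(y)/\zeta(y_{N})$ is invariant under $y_{N} \mapsto y_{N}^{-1}$. So is $\prod_{i<j}c(y_{i}/y_{j})c(y_{i}y_{j})$. By Lemma \ref{zeta}, the same therefore holds for
\begin{equation}\label{norm}
\frac{\Phi_{m}(y)}{(y_{1} \cdots y_{N})^{m}\,\Pi(y)}, \qquad \text{where} \quad \Pi(y) := \prod_{i<j}c(y_{i}y_{j})\prod_{i}\zeta(y_{i}).
\end{equation}
Being symmetric, the function \eqref{norm} is invariant under inverting any set of the variables.

\medskip

\textbf{Step 5: conclusion.} Let $m \to \infty$ in \eqref{Gamma} with $y \in \Omega$. We have $\cL_{m}(\phi_{r}) \to \cL_{\infty}(\phi_{r})$ because $\eta$ is continuous, and $y_{S}^{2m} \to 0$ for $S \neq \emptyset$. So $\Gamma_{\emptyset} = C$ by Lemmas \ref{infty} and \ref{zeta}.

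By \eqref{Gamma}, the function \eqref{norm} equals $\sum_{S}(\Gamma_{S}/\Pi)\prod_{i \in S}y_{i}^{m}\prod_{j \notin S}y_{j}^{-m}$ for all $m \geq m_{0}$. Such an expansion is unique. By Step 4, $\Gamma_{S}/\Pi$ is therefore obtained by inverting the variables indexed by $S$ in
\[\frac{\Gamma_{\emptyset}}{\Pi} = \prod_{i<j}c(y_{i}y_{j})\prod_{i}\frac{c(y_{i}^{2})}{\zeta(y_{i})}.\]
Multiplying by $\Pi$, we get
\[\Gamma_{S} = C\big((y_{j})_{j \notin S}\big)\prod_{i \in S}\kappa(y_{i})\prod_{\substack{i, j \in S \\ i < j}}c(y_{i}y_{j})\,c(y_{i}^{-1}y_{j}^{-1})\prod_{\substack{i \in S \\ j \notin S}}c(y_{i}y_{j})\,c(y_{j}/y_{i}).\]
Substituting this into \eqref{ratio} and \eqref{Gamma} gives $\Phi_{m,r} = F_{r}$. This proves Lemma \ref{final}, and with it Theorem \ref{main}. \qed

\end{document}
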